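# Polynomial Bounds with Tight Constants for Loop Programs in Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Amram and Hamilton showed how to compute worst-case polynomial bounds, tight up to unspecified constant factors, for programs built from addition, multiplication, non-deterministic choice and bounded loops. Their algorithm uses space polynomial in the program size and in the bit-size of the highest degree. They conjectured that this degree is at most exponential, and asked whether the constant factors can be made tight. We settle both questions. In a program with $s$ arithmetic instructions and loops, a polynomially bounded variable has degree at most $2^s$, which is optimal. Hence the multivariate bound problem is PSPACE-complete in the size of its input alone. Moreover, simultaneous multivariate bounds that are tight to within a factor $1+\varepsilon$ can be generated in space polynomial in the program size and $\log(1/\varepsilon)$. The same space suffices to approximate the asymptotic ratio between the worst cases of two programs. Approximation is necessary, since exact comparison of the constants is undecidable.

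## 1. Introduction

Bound analysis asks how large the results of a program can be, as a function of its inputs. For a general programming language, no algorithm can always give the best answer. For a weak language this may be possible, and one can then ask how precise the answer can be and how much it costs to compute.

We study the core language of Ben-Amram, Jones and Kristiansen [BJK08], for which polynomial boundedness is decidable in polynomial time. Ben-Amram and Hamilton proved that the polynomially bounded results of such a program have computable bounds that are tight up to constant factors [BH20]. They then gave a space-efficient algorithm and proved PSPACE-hardness [BH21].

Two matters were left open in [BH21, §15]. First, the space needed for multivariate bounds depends on the bit-size of the highest degree that the program attains. The conjecture that this degree is at most exponential in the program size would remove the dependence. Second, the bounds carry no information about constant factors.

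To see what the second question involves, consider

```
loop X { choose Y := Y + X or Z := Z + Y }
```

with all variables initially $x$. The earlier analyses report that `Z` has worst case $\Theta(x^3)$. In fact the worst case is asymptotic to $x^3/4$. It is reached by giving the first half of the iterations to the first branch and the rest to the second. Finding a constant is thus an optimization over ways of scheduling a loop. In general, the schedule of one loop determines the bounds of other loops, and the inputs may have unrelated magnitudes.

We show that every execution is nearly dominated by one that follows a *plan*, whose size is exponential in the program size and independent of the inputs. A plan describes a polynomial map, and can be guessed and evaluated piece by piece in polynomial space. The decomposition of the program that makes this work also bounds the degrees.

## 2. Preliminaries

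### 2.1. Notation

Vectors are compared componentwise, and $\mathbf x\ge\lambda$ means that every entry is at least $\lambda$. Unless stated otherwise, polynomials have non-negative real coefficients. A *multi-polynomial* is an $n$-tuple of polynomials in $x_1,\dots,x_n$. The accuracy parameter $\varepsilon$ is the reciprocal of a positive integer given in binary. Approximations of real numbers are output in floating-point notation. Fibonacci numbers start with $\mathrm{Fib}_0=0$ and $\mathrm{Fib}_1=1$.

### 2.2. The core language

A program has variables $\mathtt X_1,\dots,\mathtt X_n$ ranging over $\mathbb N$, and the following syntax.

```
E ::= X | X + Y | X * Y
C ::= skip | X := E | C ; C | choose C or C | loop X { C }
```

The command `choose` executes either branch. The command `loop X {C}` executes `C` any number of times between zero and the value of `X`, which `C` may not assign.

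We write $\mathbf x\,[\![P]\!]\,\mathbf y$ if some execution of $P$ leads from state $\mathbf x$ to state $\mathbf y$. The size of $P$ is $|P|\ge n$. We let $s$ be the total number of additions, multiplications and loops in its text.

The set $\mathrm{PB}$ consists of the indices $i$ for which $y_i$ is bounded by a polynomial in $\mathbf x$ over all executions. It is computable in polynomial time [BJK08]. When an output variable is designated, $W_P(\mathbf x)$ denotes its largest possible final value.

## 3. Formal Statement of the Problems and Results

The first result proves the degree conjecture, with the best possible bound.

**Theorem 3.1.** *Every polynomially bounded variable is bounded by a polynomial of total degree at most $2^s$. In a program without multiplication, degree $\mathrm{Fib}_{s+1}$ suffices. The first bound is attained for every $s$, and the second for every even $s$.*

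Our main theorem has the form of [BH21, Theorem 4.1], with its two unspecified constants replaced by $1+\varepsilon$ and $1$.

**Theorem 3.2.** *For every program $P$ and every $\varepsilon$ there are a finite set $\mathcal B$ of multi-polynomials with rational coefficients and an integer $x_*\le 2^{\mathrm{poly}(|P|)}\varepsilon^{-(3n+5)}$ with the following properties.*

1. *(Bounding) If $\mathbf x\,[\![P]\!]\,\mathbf y$, then some $\mathbf p\in\mathcal B$ satisfies $y_i\le(1+\varepsilon)p_i(\mathbf x)$ for all $i\in\mathrm{PB}$.*
2. *(Tightness) For every $\mathbf p\in\mathcal B$ and every state $\mathbf x\ge x_*$, there is $\mathbf y\ge\mathbf p(\mathbf x)$ with $\mathbf x\,[\![P]\!]\,\mathbf y$.*
3. *(Complexity) The members of $\mathcal B$ are exactly the outputs of the successful runs of a non-deterministic algorithm that uses space polynomial in $|P|$ and $\log(1/\varepsilon)$.*

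A member of $\mathcal B$ is output on a write-only tape, as a straight-line program with polynomially many registers. It can therefore be evaluated while it is being generated.

To check a proposed bound, or to compare two programs over the same variables, consider
$$
\kappa(P,Q)=\lim_{\lambda\to\infty}\ \sup_{\mathbf x\ge\lambda}\ \frac{W_P(\mathbf x)}{W_Q(\mathbf x)}\in[0,\infty].
$$
This is the best constant in the assertion that $W_P=O(W_Q)$ on large inputs.

**Theorem 3.3.** *Let $P$ and $Q$ have polynomially bounded outputs. In space polynomial in $|P|$, $|Q|$ and $\log(1/\varepsilon)$, one can determine whether $\kappa(P,Q)$ is $0$, $\infty$ or neither, and in the last case approximate it within a factor $1+\varepsilon$.*

A function $f$ is *attainable* if $W_P\ge cf$ on all sufficiently large inputs, for some $c>0$. The multivariate decision problem of [BH21] asks whether a given monomial is attainable.

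**Corollary 3.4.** *The multivariate decision problem, with exponents in binary, is PSPACE-complete. For a polynomially bounded output, all attainable monomials can be listed in space polynomial in $|P|$.*

In the univariate case there is a well-defined leading constant.

**Corollary 3.5.** *If the output is polynomially bounded, there are an integer $d\le2^s$ and a real $c>0$ such that*
$$
W_P(x,\dots,x)=c\,x^d\bigl(1+O(x^{-1/(3n+6)})\bigr).
$$
*One can compute $d$, and approximate $c$ within a factor $1+\varepsilon$, in space polynomial in $|P|$ and $\log(1/\varepsilon)$.*

The last result explains why the constants are only approximated.

**Theorem 3.6.** *Given a program and a rational $r$, it is undecidable whether $c=r$ or $c>r$, even under the promise that one of these holds. This is so for programs with a single loop and only polynomially bounded variables.*

## 4. Properties of the Core Language

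Fix a program $P$. We separate the values that circulate within a strongly connected part of its data flow from the values that enter that part from outside.

### 4.1. The data-flow graph

Represent $P$ by a control graph whose edges carry assignments or `skip`. The branches of a choice share their entry and exit locations. In a sequence, the exit of the first command is the entry of the second. Each loop has a fresh *head*, which is both the entry and the exit of its body, and is entered and left by `skip` edges. Executions are the paths from the initial to the final location that respect the loop bounds.

The *data-flow graph* has a node $(a,i)$ for each location $a$ and variable index $i$. A control edge $a\to a'$ contributes the following arcs.

- If it carries $\mathtt X_i:=E$, there is an arc $(a,j)\to(a',i)$ for each occurrence of $\mathtt X_j$ in $E$. It is a *copy*, *sum* or *product* arc according to $E$. Repeated occurrences give parallel arcs.
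- For each variable $\mathtt X_j$ that it does not assign, there is a copy arc $(a,j)\to(a',j)$.

A *thread* over a control path is a path of these arcs that follows its edges.

Let $L$ be a loop with head $h$ and bound $\mathtt X_\ell$. We say that $\mathtt X_i$ *accumulates* in $L$ if some path within the body carries a thread from $(h,i)$ to itself containing a sum or product arc. The path may comprise several iterations. In this case we add a *bound arc* $(h,\ell)\to(h,i)$. Bound arcs do not occur in threads.

A node is *relevant* if the resulting graph has a path from it to the final node of a variable in $\mathrm{PB}$. A *component* is a strongly connected component of relevant nodes. All these objects are computable in polynomial time by graph searches.

The next lemma is a graph formulation of the causes of super-polynomial growth identified in [BJK08].

**Lemma 4.1.**

1. *No product arc or bound arc has both ends in one component.*
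2. *Over a given control path, there is at most one thread from a given node to a given node of the same component.*

*Proof.* Start all variables at $x\ge2$. No value ever falls below $x$. We follow a walk in the data-flow graph while tracking the value at its current node.

An ordinary arc is followed by executing its edge. The tracked value does not decrease. A sum or product arc increases it by at least $x$, and a product arc at least doubles it.

To follow a bound arc $(h,\ell)\to(h,i)$ when $\mathtt X_\ell$ holds $z$, repeat a fixed path witnessing the accumulation $\lceil2z/x\rceil$ times. Then $\mathtt X_i$ holds at least $2z$. This takes $O(z/x)$ iterations of the loop, and $O(1)$ iterations in each activation of an inner loop.

Finally, $yz\ge y+z$ for $y,z\ge2$. So after each edge, every value is at least the sum of the values at the sources of its incoming arcs over that edge. A path carrying two threads with the same endpoints therefore also doubles the tracked value.

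If either assertion fails, we thus have a closed walk through a relevant node that doubles the tracked value. Go to its location, repeat the walk $\lfloor\sqrt x\rfloor$ times, and follow a fixed walk to an output in $\mathrm{PB}$. A loop activation with bound $z\ge x$ performs $O(\sqrt x\cdot z/x)$ iterations, so for large $x$ this is an execution. Its output is at least $2^{\lfloor\sqrt x\rfloor}$, a contradiction. ∎

### 4.2. Transitions

The *matrix* $M$ of a control path from $a$ to $a'$ has $M_{ij}=1$ if $(a,j)$ and $(a',i)$ lie in one component and are joined by a thread over the path. Its other entries are zero. By Lemma 4.1(2), a path with matrix $M$ followed by one with matrix $M'$ has matrix $M'M$, where the product is taken over the integers. There are at most
$$
m=2^{n^2}
$$
matrices.

A *transition* from $a$ to $a'$ is a pair $f=(M,\mathbf q)$. Here $M$ is the matrix of a path from $a$ to $a'$, and $\mathbf q$ is a multi-polynomial without constant terms whose irrelevant entries are zero. We call $\mathbf q$ the *inflow* and write $f(\mathbf x)=M\mathbf x+\mathbf q(\mathbf x)$. Transitions compose from left to right:
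$$
(M,\mathbf q)(M',\mathbf q')=\bigl(M'M,\ M'\mathbf q+\mathbf q'(M\mathbf x+\mathbf q)\bigr).
$$
The empty composition has the matrix of the empty path and zero inflow. We write $f\le f'$ if the matrices agree and $f(\mathbf x)\le f'(\mathbf x)$ for all real $\mathbf x\ge0$. Composition respects this order.

Each control edge $e$ has a transition $f_e=(M_e,\mathbf q_e)$ that computes its relevant results exactly. By Lemma 4.1(1), operands from the component of the target occur only as summands, and these form $M_e\mathbf x$. The rest of the expression is the inflow.

Consequently, a run along any control path from state $\mathbf x$ ends, on relevant coordinates, in $M\mathbf x+\mathbf b$. Here $\mathbf b$ is the inflow of the composed edge transitions, evaluated at $\mathbf x$. We call it the *inflow of the run*.

### 4.3. Degrees

Number the components $K_1,\dots,K_r$ in topological order. Let $\Lambda(K)$ be the set of loops with a bound arc into $K$. We define numbers $\iota(K)$ and $\delta(K)$ by induction on this order.

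At location $a$, give the variable $x_j$ the weight $\delta(K')$, where $K'$ is the component of $(a,j)$. Let $\delta(L)$ be the weight of the bound variable of $L$ at its head. Let $\iota(K)$ be the maximum of $1$ and the weighted degrees of the edge inflows at nodes of $K$. Put
$$
\delta(K)=\iota(K)+\sum_{L\in\Lambda(K)}\delta(L).
$$
By Lemma 4.1(1), the right-hand side refers only to earlier components.

**Lemma 4.2.** *We have $\delta(K)\le2^s$. If there are no multiplications, then $\delta(K)\le\mathrm{Fib}_{s+1}$.*

*Proof.* Process the components in order. Maintain an upper bound $D$ on the values $\delta(K)$ defined so far, and an upper bound $S$ on the sum of $\delta(L)$ over the loops encountered so far. Initially $(D,S)=(1,0)$. The following updates at $K$ preserve these bounds.

1. For each loop in $\Lambda(K)$ not encountered before, replace $S$ by $S+D$.
2. If $K$ contains the target of a multiplication, replace $D$ by $2D$.
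3. If $\Lambda(K)\ne\emptyset$, replace $D$ by $D+S$.

In the third case, the thread witnessing an accumulation lies in $K$ and has no product arc. Hence $K$ contains the target of an addition. Each instruction has one target node, so there are at most $s$ updates in all. Each update at most doubles $D+S$, which gives the first bound.

Without multiplications, each update replaces one member of the pair by the sum of both. After $k$ updates, the larger is at most $\mathrm{Fib}_{k+1}$ and the smaller at most $\mathrm{Fib}_k$. ∎

**Definition 4.3.** Let $\Lambda$ be a set of loops. A transition is *$\Lambda$-graded* if its inflow at any node of a component $K$ involves only variables from components earlier than $K$, and has weighted degree at most
$$
\iota(K)+\sum_{L\in\Lambda\cap\Lambda(K)}\delta(L).
$$
It is *graded* if this holds for the set of all loops.

Edge transitions are $\emptyset$-graded. The $\Lambda$-graded transitions are closed under composition. Indeed, matrices link only nodes of one component. Also, a variable from $K'$ is replaced by a polynomial of weighted degree at most $\delta(K')$, in variables from $K'$ and earlier components.

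Put $H=(r+2)2^s$. The next lemma says that the effect of errors in the inflows does not grow with the length of a computation.

**Lemma 4.4.** *Let $(M_t,\mathbf q_t)$, $1\le t\le T$, be composable graded transitions. Let $\mathbf Q(\mathbf x,\boldsymbol\xi)$ be the inflow of*
$$
(M_1,\xi_1\mathbf q_1)\cdots(M_T,\xi_T\mathbf q_T).
$$

1. *The entries of $\mathbf Q$ have non-negative coefficients and total degree at most $H$ in $\boldsymbol\xi$.*
2. *Let $\lambda\ge1$. Suppose a run from $\mathbf x$ has $T$ parts, where part $t$ has matrix $M_t$, initial state $\mathbf z_t$ and inflow at most $\lambda\mathbf q_t(\mathbf z_t)$. Then the run has inflow at most $\lambda^H\mathbf Q(\mathbf x,\mathbf 1)$.*

*Proof.* We show by induction on the number of steps that a value in $K_j$ has degree at most $j\delta(K_j)\le H$ in $\boldsymbol\xi$. The matrix part preserves this bound. A new inflow has degree at most $1+(j-1)\delta(K_j)\le j\delta(K_j)$. This proves (1).

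For (2), induction and monotonicity bound the inflow by $\mathbf Q(\mathbf x,\lambda\mathbf 1)$, and (1) applies. ∎

## 5. The Polynomial-Space Algorithm

### 5.1. Blocks and plans

The algorithm keeps matrices exact and approximates only inflows. Consider a loop, and regard the transitions found for its body as *letters*. A word $u$ denotes their composition $(M_u,\mathbf q_u)$.

If $u$ is non-empty and $E=M_u$ is idempotent, define the *block* of weight $\alpha\ge0$ by
$$
u^{[\alpha]}=\bigl(E,\ \alpha E\,\mathbf q_u(E\mathbf x)\bigr).
$$
It estimates the effect of about $\alpha$ repetitions of $u$ by computing the lasting increment once and multiplying it by $\alpha$. This is a quantitative form of the generalization operation of [BH20, BH21]. A succession of blocks acts like Euler's method, recomputing the increments as the values grow.

We use the following parameters:
$$
\eta=\frac{\varepsilon}{6H^{3|P|}},\qquad A=\frac{2m}{\eta},\qquad R=\bigl((m^2+1)(2A+1)nm^2\bigr)^{n+1},
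$$
$$
N=\frac{24(n+1)R^2H^2}{\eta},\qquad x_*=\frac{3RN}{\eta}.
$$
The numbers $1/\eta,A,R,N,x_*$ are integers of polynomial bit-size, and $x_*$ satisfies the bound in Theorem 3.2.

**Definition 5.1.** A *plan* for a loop with bound $\mathtt X_\ell$ is a sequence of at most $N$ items. Each item is a letter or a block $u^{[\beta x_\ell]}$, where $|u|\le R$ and $\beta$ is a non-negative multiple of $1/x_*$. The blocks must satisfy
$$
\sum\beta|u|\le1-\eta.
$$
A plan denotes the composition of its items.

### 5.2. Symbolic semantics

For each occurrence of a command $C$ in $P$, define a finite set $\mathcal T(C)$ of transitions.

- For an atomic command with edge $e$, it is $\{f_e\}$.
- For a choice, it is the union of the sets for the branches.
- For $C_1;C_2$, it consists of all $f_1f_2$ with $f_i\in\mathcal T(C_i)$.
- For a loop with body $C'$, it consists of all $f_{\rm in}\,\pi\,f_{\rm out}$. Here $\pi$ is a plan with letters from $\mathcal T(C')$, and $f_{\rm in},f_{\rm out}$ belong to the entering and leaving edges.

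Let $\mathcal B$ consist of the multi-polynomials $M\mathbf x+\mathbf q(\mathbf x)$ with $(M,\mathbf q)\in\mathcal T(P)$.

### 5.3. The evaluator and its complexity

Given a command $C$ and $n$ registers holding a vector $\mathbf z$, the evaluator returns $(M,\mathbf q(\mathbf z))$ for a non-deterministically chosen $(M,\mathbf q)\in\mathcal T(C)$. Edges are evaluated directly, and choices are guessed.

To evaluate a composition of commands, items or letters, it keeps a pair $(M,\mathbf b)$ for the part already processed. It evaluates the next factor on $M\mathbf z+\mathbf b$, obtaining $(M',\mathbf b')$, and replaces the pair by $(M'M,M'\mathbf b+\mathbf b')$.

To evaluate a block, it guesses $\beta$ and an idempotent matrix $E$. It then guesses and evaluates a word, one letter at a time, starting from $E\mathbf z$. If the result is $(E,\mathbf b)$, it returns $(E,\beta z_\ell E\mathbf b)$. If the matrix differs from $E$, it fails. Counters enforce the restrictions of Definition 5.1.

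The recursion has depth $O(|P|)$. Each level stores $O(n)$ registers and a constant number of matrices and counters. No decision depends on the contents of a register, so the evaluator can print its arithmetic instructions instead of performing them. It prints at most $(nNR)^{O(|P|)}$ instructions. This proves Theorem 3.2(3).

## 6. Proof of the Algorithm

### 6.1. Soundness

Say that a run from $\mathbf x$ *meets* $(M,\mathbf q)$ if it has matrix $M$ and inflow at least $\mathbf q(\mathbf x)$. By monotonicity, consecutive runs that meet $f$ and $f'$ together meet $ff'$.

**Lemma 6.1.** *For every $f\in\mathcal T(C)$ and every state $\mathbf x\ge x_*$, some execution of $C$ from $\mathbf x$ meets $f$.*

*Proof.* Use structural induction, noting that all values remain at least $x_*$. Only loops need an argument.

Let $u$ have idempotent matrix $E$, and put $\mathbf z_k=u^k(\mathbf z)$. For $k\ge1$ we have $\mathbf z_k\ge E\mathbf z$. The inflow of $u^{t+2}$ at $\mathbf z$ is therefore
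$$
\mathbf q_u(\mathbf z_{t+1})+\sum_{k=0}^{t}E\mathbf q_u(\mathbf z_k)\ \ge\ tE\mathbf q_u(E\mathbf z).
$$
Thus $u^{[\alpha]}\le u^{\lceil\alpha\rceil+2}$ for every real $\alpha\ge0$.

The loop bound keeps its value $x_\ell$ throughout the loop. We can therefore meet a block $u^{[\beta x_\ell]}$ by meeting the letters of $u^{\lceil\beta x_\ell\rceil+2}$ in turn. The whole plan takes at most $(1-\eta)x_\ell+3RN\le x_\ell$ iterations. ∎

This proves Theorem 3.2(2).

### 6.2. Degrees of the generated bounds

**Lemma 6.2.** *Every member of $\mathcal T(C)$ is $\Lambda$-graded, where $\Lambda$ is the set of loops in $C$. Moreover, if a block of a loop $L$ has non-zero inflow in a component $K$, then $L\in\Lambda(K)$.*

*Proof.* We begin with the second assertion. Let $h$ be the head of $L$, and let the block have word $u$, matrix $E$ and non-zero inflow at $(h,i)\in K$. Then, for some $j$, we have $E_{ij}=1$ and entry $j$ of $\mathbf q_u$ is non-zero.

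Since $E=E^{n+2}$, the graph of $E$ has a walk of length $n+2$ from $j$ to $i$. Some interior vertex $k$ repeats, so $E_{ik}=E_{kk}=E_{kj}=1$. In particular, $(h,k)\in K$.

By Lemma 6.1, some run of iterations of the body, from a large state $\mathbf x$, has matrix $E$ and inflow $\mathbf b$ with $b_j>0$. Following its control path twice leaves at least $x_k+b_j$ in $\mathtt X_k$. The thread from $(h,k)$ to itself over the doubled path therefore cannot consist of copy arcs alone. So $\mathtt X_k$ accumulates, and $L\in\Lambda(K)$.

The first assertion now follows by structural induction. Forming a block multiplies an inflow by $\beta x_\ell$. Where that inflow is non-zero, we have $L\in\Lambda(K)$. Hence $x_\ell$ belongs to an earlier component, and the increase of $\delta(L)$ in the degree is permitted by adding $L$ to $\Lambda$. ∎

Weights are at least $1$. By Lemma 4.2, all members of $\mathcal B$ therefore obey the degree bounds of Theorem 3.1.

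### 6.3. Shortening a sequence of iterations

Fix a loop and its alphabet, which consists of graded transitions. We need three tools. The first introduces a block without any loss of value.

**Lemma 6.3.** *Let $E$ be idempotent. Suppose that each of $U,U'$ is a concatenation of $n$ non-empty words with matrix $E$, and that $V$ has matrix $E$. Then*
$$
UVU'\le U\,(UVU')^{[1]}\,U'.
$$

*Proof.* We have $(UVU')^{[1]}=(E,0)\,UVU'\,(E,0)$. So it suffices to prove $U\le U(E,0)U$, and to apply the same fact to $U'$.

Write $U=u_1\cdots u_n$, and define
$$
\mathbf z_0=\mathbf x,\quad \mathbf z_k=u_k(\mathbf z_{k-1}),\qquad \mathbf z'_0=E\mathbf z_n,\quad \mathbf z'_k=u_k(\mathbf z'_{k-1}).
$$
Since $Eu_k(\mathbf z)\ge E\mathbf z$ for every $\mathbf z\ge0$,
$$
E\mathbf z_0\le\dots\le E\mathbf z_n=E\mathbf z'_0\le\dots\le E\mathbf z'_n.
$$

At most $n$ components contain a node at the loop head. We claim that $\mathbf z'_k\ge\mathbf z_k$ on the first $k$ of them. The matrix parts satisfy this by the displayed inequalities. The inflows into these components read only the first $k-1$ components, so they satisfy it by induction. Irrelevant entries are zero, and hence $\mathbf z'_n\ge\mathbf z_n$. ∎

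This replacement duplicates $U$ and $U'$. The second tool finds an instance in which they are comparatively short.

**Lemma 6.4.** *Every word of length $R$ has a factor $UVU'$ as in Lemma 6.3 with $|V|\ge A(|U|+|U'|)$.*

*Proof.* Put $g=nm^2$ and $k=(m^2+1)(2A+1)g$, so that $R=k^{n+1}$. Divide the word into $k$ pieces of equal length. If the matrix of some piece has greater rank over $\mathbb Q$ than the matrix of the whole, pass to that piece and repeat.

The rank can increase at most $n$ times. We therefore reach a factor divided into $k$ equal non-empty pieces, each with the same rank as the factor. Every non-empty product of consecutive pieces has this rank as well.

Colour each of the $k-1$ cuts between pieces by the pair $(B,B')$ of matrices of the prefix and suffix of this factor. There are at most $m^2$ colours. Let $E$ be the matrix of the word between two cuts of colour $(B,B')$. Then $EB=B$ and $B'E=B'$. As the ranks agree, $E$ has image $\operatorname{im}B$, fixes that image pointwise, and has kernel $\ker B'$. Thus $E$ is an idempotent determined by the colour.

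Choose $m^2+1$ windows, each consisting of $g+1$ consecutive cuts, with $2Ag$ pieces between successive windows. They fit by the choice of $k$. Each window contains $n+1$ cuts of one colour, and two windows yield the same colour. The cuts in these two windows delimit $U$ and $U'$, each at most $g$ pieces long. The word $V$ between them has at least $2Ag$ pieces. ∎

The third tool reduces the number of blocks while nearly preserving all outputs at once.

**Lemma 6.5.** *Let $Y_1,\dots,Y_n$ be polynomials of degree at most $H$, with non-negative coefficients, in any number of variables. Let $\Gamma$ be a linear form, let $\boldsymbol\alpha\ge0$, and let $k\ge H^2$ be an integer. There is $\boldsymbol\alpha'\ge0$ with at most $(n+1)k$ non-zero entries such that*
$$
\Gamma(\boldsymbol\alpha')=\Gamma(\boldsymbol\alpha),\qquad Y_i(\boldsymbol\alpha')\ge(1-H^2/k)\,Y_i(\boldsymbol\alpha)\quad\text{for all }i.
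$$

*Proof.* Introduce $k$ vectors of variables and expand $Y_i((\boldsymbol\alpha^1+\dots+\boldsymbol\alpha^k)/k)$. Let $Z_i$ consist of the terms that have total degree at most one in each vector $\boldsymbol\alpha^j$.

Set all $k$ vectors equal to $\boldsymbol\alpha$. A monomial of $Y_i$ of degree $d$ retains in $Z_i$ the fraction
$$
k(k-1)\cdots(k-d+1)/k^d\ge1-H^2/k
$$
of its value.

Now change the vectors one at a time. With the others fixed, each $Z_i$ is affine in $\boldsymbol\alpha^j$. Preserving $Z_1,\dots,Z_n$ and $\Gamma(\boldsymbol\alpha^j)$ thus imposes $n+1$ linear equations, which have a non-negative solution. By Carathéodory's theorem for cones [Sch86], they have one with at most $n+1$ non-zero entries. Replace $\boldsymbol\alpha^j$ by that solution.

Let $\boldsymbol\alpha'$ be the average of the final vectors. The discarded terms are non-negative, so $Y_i(\boldsymbol\alpha')\ge Z_i$. ∎

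A *schedule* is a sequence of letters and blocks $u^{[\alpha]}$, with $|u|\le R$ and real weights $\alpha\ge0$. Its *size* is the number of letter items plus $m$ times the number of blocks. Its *load* is the sum of $\alpha|u|$ over the blocks.

**Lemma 6.6.** *For every word $w$ of length $T$ and every $\mathbf x\ge0$, there is a schedule with matrix $M_w$, size at most $N$ and load at most $(1+\eta)T$, whose inflow at $\mathbf x$ is at least $(1-\eta)\mathbf q_w(\mathbf x)$.*

*Proof.* Start from $w$, which has size $T$ and load zero. While the current size $\nu$ exceeds $N$, put
$$
k=\left\lfloor\frac{\nu}{6(n+1)R}\right\rfloor,\qquad g=(n+1)k,
$$
and perform a round of two steps.

1. Regard the inflow at $\mathbf x$ as a function of the block weights. By Lemma 4.4(1), Lemma 6.5 applies, with the load as $\Gamma$. It leaves at most $g$ non-zero weights. Replace each block of weight zero by a shortest word with the same matrix. That word has length less than $m$, because its prefixes have distinct matrices. The replacement neither increases the size nor decreases the inflow.
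2. Choose as many disjoint stretches of $R$ consecutive letter items as possible. In each, find $UVU'$ by Lemma 6.4 and replace $V$ by $(UVU')^{[1]}$. By Lemma 6.3, the inflow does not decrease.

Both steps preserve the matrix. We check the other three requirements.

*Size.* Let $\nu'\le\nu$ be the size after the first step. At least $\nu'-mg$ letter items lie in at most $g+1$ intervals. The second step therefore makes at least
$$
(\nu'-mg)/R-(g+1)\ge\nu'/R-3g
$$
replacements. Each reduces the size by $|V|-m\ge1$. The new size is at most
$$
\nu(1-1/R)+3g\le\nu\bigl(1-1/(2R)\bigr).
$$
In particular, the process terminates.

*Load.* Only the second step changes the load. Since $|V|\ge A(|U|+|U'|)\ge2A$, a replacement adds
$$
|UVU'|\le(1+\eta/4)|V|\le(1+\eta)(|V|-m).
$$
This is at most $1+\eta$ times the reduction in size. The size never increases, so these reductions total at most $T$.

*Inflow.* A round loses at most the fraction $H^2/k\le12(n+1)RH^2/\nu$ of each entry. The sizes at the beginnings of rounds exceed $N$ and decrease geometrically, so their reciprocals sum to at most $2R/N$. The total loss is at most $24(n+1)R^2H^2/N=\eta$. ∎

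### 6.4. Completeness

Put $\theta=1-3\eta$.

**Lemma 6.7.** *For every state $\mathbf x$ and every word $w$ of length at most $x_\ell$, there is a plan with matrix $M_w$ whose inflow at $\mathbf x$ is at least $\theta^{H+1}\mathbf q_w(\mathbf x)$.*

*Proof.* If $w$ is empty, use the empty plan. Otherwise take the schedule of Lemma 6.6 and multiply its weights by $\theta$. Its load is now at most $(1-2\eta)x_\ell$. By Lemma 4.4(1), its inflow is at least $\theta^H(1-\eta)\mathbf q_w(\mathbf x)$.

Write each weight as $\beta x_\ell$ and round $\beta$ up to a multiple of $1/x_*$. This adds at most $RN/x_*\le\eta$ to $\sum\beta|u|$, so we obtain a plan.

A block in a plan reads $x_\ell$ from its own input, so we must check that it receives the intended weight. Let $h$ be the head. If $(h,\ell)$ is relevant, all nodes of $\mathtt X_\ell$ in the body lie in one component. Each edge transition of the body then has the $\ell$th unit vector as row $\ell$, and has zero inflow in that entry. Composition and the formation of blocks preserve this property, so entry $\ell$ stays unchanged. If $(h,\ell)$ is irrelevant, the loop belongs to no $\Lambda(K)$. By Lemma 6.2, its blocks then have zero inflow whatever their weights. ∎

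**Lemma 6.8.** *Let $C$ have height at most $j$, atomic commands having height zero. For every execution of $C$ from $\mathbf x$, with matrix $M$ and inflow $\mathbf b$, there is $(M,\mathbf q)\in\mathcal T(C)$ such that*
$$
\mathbf b\le\theta^{-(H^{3j}-1)}\mathbf q(\mathbf x).
$$

*Proof.* Atomic commands are represented exactly. Suppose that the exponent $e=H^{3(j-1)}-1$ suffices for the immediate subcommands. It then suffices for a choice. For a sequence, $He$ suffices by Lemma 4.4(2).

For a loop, apply the induction hypothesis to each iteration, at its actual initial state. This gives a word of length at most $x_\ell$. By Lemma 4.4(2), it bounds the inflow of the iterations with exponent $He$. Lemma 6.7 replaces the word by a plan, with exponent $He+H+1$. One more application of Lemma 4.4(2) attaches the entering and leaving edges. Since $H\ge2$, the resulting exponent satisfies
$$
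H(He+H+1)\le H^3(e+1)-1.\qquad∎
$$

Finally,
$$
\theta^{H^{3|P|}}\ge1-3\eta H^{3|P|}=1-\varepsilon/2\ge1/(1+\varepsilon).
$$
Lemma 6.8 for $P$ therefore gives Theorem 3.2(1). This completes the proof of Theorem 3.2, and of the upper bounds in Theorem 3.1.

## 7. Checking Multivariate Bounds

Let $F$ be the maximum of the output entries of the members of $\mathcal B$. For $\mathbf x\ge x_*$ we have
$$
F(\mathbf x)\le W_P(\mathbf x)\le(1+\varepsilon)F(\mathbf x).\tag{1}
$$
Following the approach of [BH21, §11], we use linear programming to reduce multivariate questions to univariate ones. To preserve constants, we must choose coefficients for the inputs as well as degrees. Write $2^{\mathbf t}=(2^{t_1},\dots,2^{t_n})$.

### 7.1. Evaluation along a ray

**Lemma 7.1.** *There is an integer $J$ of polynomial bit-size such that, in every polynomial computed by the evaluator, the non-zero coefficients are at least $2^{-J}$ and sum to at most $2^J$. For rational vectors $\mathbf t$ and $\mathbf u$, with all entries of $\mathbf u$ positive, write*
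$$
F(2^{\mathbf t+\lambda\mathbf u})\sim c\,2^{d\lambda}\qquad(\lambda\to\infty).
$$
*One can compute $d$, and approximate $c$ within a factor $1+\varepsilon$, in space polynomial in $|P|$, $\log(1/\varepsilon)$ and the bit-sizes of $\mathbf t,\mathbf u$.*

*Proof.* The evaluator uses addition, multiplication, copying, zero, and scaling by numbers in $[1/x_*,1]$. Let $S$ be the bound from Section 5.3 on its number of instructions. By Lemma 6.2 and induction over the evaluation, a value computed for a node of $K$ has degree at most $\delta(K)\le D:=2^s$ in the inputs.

Expand a register value by distributivity, without collecting terms. A non-zero term is described by a tree with at most $D$ input leaves and depth at most $S$, and so involves at most $DS$ operations. It is determined by its choices at additions. There are therefore at most $2^{DS}$ terms, each with coefficient in $[x_*^{-DS},1]$. We may take $J=DS\lceil\log_2x_*\rceil$.

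Now run the evaluator on leading terms $c\,2^{d\lambda}$. No cancellation can occur. Store $d$ exactly and $c$ in floating point. By the preceding bounds, $d$ and the floating-point exponent have polynomial bit-size. Each term of the expansion is affected by at most $D(S+1)$ roundings, including those of the inputs. Mantissas of $O(\log(DS/\varepsilon))$ bits thus suffice.

By Savitch's theorem, NPSPACE = PSPACE [Sav70], so we can test in polynomial space whether a given result is produced by some run. Enumerate the possible results and retain the largest. ∎

*Proof of Corollary 3.5.* Restrict all functions to inputs $(x,\dots,x)$. By (1), $F\sim c_\varepsilon x^d$, where $d$ does not depend on $\varepsilon$. Both the lower and the upper limit of $W_P/x^d$ lie in $[c_\varepsilon,(1+\varepsilon)c_\varepsilon]$. As $\varepsilon$ is arbitrary, they have a common value $c>0$. Lemma 7.1 gives the complexity claim.

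For the error term, let $x\ge x_*$. We have $W_P(x)\ge c_\varepsilon x^d\ge cx^d/(1+\varepsilon)$. Each polynomial $p$ in the maximum defining $F$ satisfies $p(x_*)\le W_P(x_*)=O(x_*^d)$, with a constant independent of $\varepsilon$. Hence
$$
p(x)\le cx^d+(x/x_*)^{d-1}p(x_*)=cx^d+O(x_*x^{d-1}).
$$
The relative error is thus $O(\varepsilon+x_*/x)$. Choose $1/\varepsilon=\lceil x^{1/(3n+6)}\rceil$, which makes $x_*=O(\varepsilon x)$. ∎

### 7.2. Finding a ray

*Proof of Theorem 3.3.* It suffices to obtain a factor $1+O(\varepsilon)$, for $\varepsilon\le1/2$. Let $F$ and $G$ be the functions in (1) for $P$ and $Q$. Let $D$ be a common degree bound, and let $J$ serve for both in Lemma 7.1.

Define $\kappa'$ like $\kappa(P,Q)$, but using $F/G$. The two differ by a factor of at most $1+\varepsilon$. We may allow real inputs, because rounding large inputs changes $F$ and $G$ by factors tending to $1$.

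The limit of $F/G$ along any ray as in Lemma 7.1 is at most $\kappa'$. We show that some ray of polynomial bit-size has limit at least $\kappa'/(1+O(\varepsilon))$. Enumerating all such rays then proves the theorem.

Put $J'=2J+1/\varepsilon$. Divide the real line into closed intervals at the multiples of $\varepsilon$ in $[-J',J']$. A *cell* is a polyhedron of vectors $\mathbf t$, obtained by confining $\mathbf v\cdot\mathbf t$ to one of these intervals for every $\mathbf v\in\{-D,\dots,D\}^n$. Finitely many cells cover $\mathbb R^n$, and each defining inequality has polynomial bit-size.

Fix a cell and put $\mathbf x=2^{\mathbf t}$. None of the forms $\mathbf v\cdot\mathbf t$ takes both positive and negative values on it. So one of the monomials occurring in $F$, say $\mathbf x^{\mathbf e}$, is largest throughout the cell. We have $F/\mathbf x^{\mathbf e}\ge2^{-J}$.

Monomials whose ratio to $\mathbf x^{\mathbf e}$ is confined to $(0,2^{-J'}]$ contribute at most $2^{J-J'}\le\varepsilon2^{-J}$ to this quotient. Each remaining ratio varies by a factor of at most $2^\varepsilon$. Thus $F/\mathbf x^{\mathbf e}$ is constant on the cell up to a factor $1+O(\varepsilon)$. The same holds for $G/\mathbf x^{\mathbf e'}$, for a suitable $\mathbf e'$. Up to such a factor, maximizing $F/G$ on a subset of the cell means maximizing $(\mathbf e-\mathbf e')\cdot\mathbf t$.

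As there are finitely many cells, we can choose a cell $\Pi$ such that, for every $\lambda$, the set $\Pi_\lambda=\Pi\cap\{\mathbf t\ge\lambda\}$ is non-empty and the supremum of $F/G$ on it is at least $\kappa'$. Consider the linear program that maximizes $(\mathbf e-\mathbf e')\cdot\mathbf t$ over $\Pi_\lambda$. These polyhedra are pointed and share one recession cone.

If the program is bounded, one set of $n$ constraints determines an optimal vertex for arbitrarily large $\lambda$. By Cramer's rule, this vertex is $\mathbf t_0+\lambda\mathbf u$, where $\mathbf t_0$ and $\mathbf u$ have polynomial bit-size. Feasibility implies $\mathbf u\ge1$. This is the required ray.

If the program is unbounded, obtain $\mathbf t_0+\lambda\mathbf u$ in the same way from arbitrary vertices. The recession cone has an extreme direction $\mathbf u'\ge0$, of polynomial bit-size, on which the objective is positive. Add to $\mathbf u$ a multiple of $\mathbf u'$, again of polynomial bit-size, so that the objective is positive on the sum. Along the resulting ray, $F/G$ tends to infinity. ∎

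*Proof of Corollary 3.4.* An output that is not polynomially bounded is recognized by [BJK08] and treated as in [BH21, §11]: it is reported as super-polynomial, and the problem concerns the remaining case.

A monomial with binary exponents is computed by a short program $Q$, using repeated squaring and fresh variables. It is attainable exactly when $\kappa(Q,P)<\infty$. All attainable monomials have degree at most $2^s$, so they can be enumerated and tested in polynomial space. Hardness is due to [BH21], and also follows from Section 8.2. ∎

## 8. Limits of Bound Analysis

### 8.1. The degree bounds are optimal

A sequence of $s$ instructions `X := X * X` has degree $2^s$. For the bound without multiplication, nest $k$ loops as follows, so that $s=2k$.

```
loop X0 { X1 := X1 + X0;
  loop X1 { X2 := X2 + X1;
    loop X2 { X3 := X3 + X2; ... } } }
```

Start all variables at $x$ and run every loop in full. We claim that, during any interval comprising a fixed positive fraction of the outermost loop, addition $j$ is executed $\Omega(x^{\mathrm{Fib}_{2j}})$ times and brings $\mathtt X_j$ to $\Omega(x^{\mathrm{Fib}_{2j+1}})$.

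This is clear for $j=1$. For the induction step, halve the interval. After the first half, $\mathtt X_j$ has the stated magnitude. In the second half, each execution of addition $j$ is followed by $\mathtt X_j$ executions of addition $j+1$, each adding $\mathtt X_j$. The Fibonacci recurrence gives the claim, and completes the proof of Theorem 3.1.

**Remark 8.1.** The exponential degree bound fails when resets `X := 0` are allowed, as in [BH21, §13]. Sum and product act as disjunction and conjunction on the property of being non-zero. So $O(k)$ instructions can increment a $k$-bit counter held in pairs $(\mathtt A_i,\mathtt B_i)$, where only $\mathtt A_i$ is non-zero for a one and only $\mathtt B_i$ for a zero.

Reset all $\mathtt A_i$. In a loop, execute $\mathtt Y:=\mathtt Y^2(\mathtt B_1+\dots+\mathtt B_k)$ and increment the counter. On positive inputs, $\mathtt Y$ reaches degree at least $2^{2^k-1}$ and is zero from iteration $2^k$ onwards. By monotonicity, it is polynomially bounded on all inputs.

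### 8.2. Approximating the constant is PSPACE-hard

Non-emptiness of the intersection of $k$ deterministic finite automata is PSPACE-complete [Koz77]. Introduce a variable $\mathtt Y_q$ for each state $q$ of each automaton. Initialize it to `X + X` if $q$ is accepting, and to `X` otherwise.

In a loop bounded by `X`, choose a letter $a$ and perform all assignments $\mathtt Y_q:=\mathtt Y_{q\cdot a}$ simultaneously, using temporaries. Finally, output the product of the variables of the $k$ initial states.

After letters $a_1,\dots,a_t$, the variable $\mathtt Y_q$ holds $2x$ exactly when $a_t\cdots a_1$ is accepted from $q$. The output has degree $k$. Its leading constant is $2^k$ if the intersection is non-empty, and at most $2^{k-1}$ otherwise. Approximation within any factor below $\sqrt2$ is therefore PSPACE-hard, even when the degree is given. Initializing with `X * X` in place of `X + X` shows that attainability of $x^{2k}$ is PSPACE-hard too.

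### 8.3. Exact constants are undecidable

Let $\mathcal L$ be the set of tuples $y$, of some fixed length, of $1$-Lipschitz functions on $[0,1]$ that vanish at $0$. An *integral expression* is built from $1$ and the $y_j$ using $+$, $-$, $\times$ and $\int_0^t$. For $y\in\mathcal L$, an expression $\Phi$ denotes a function $\Phi[y]$ of $t$.

**Lemma 8.2.** *Given an integral expression $\Phi$ with $\Phi[0](1)=0$, one can construct a single-loop program $P$ with polynomially bounded variables, an integer $d$ and a rational $r>0$ such that*
$$
\lim_{x\to\infty}\frac{W_P(x,\dots,x)}{x^d}=r+\frac12\sup_{y\in\mathcal L}\Phi[y](1).
$$

*Proof.* Put $y_j^\pm=(t\pm y_j)/2$. These functions are non-negative and non-decreasing. Substitute $y_j^+-y_j^-$ for $y_j$ and separate signs without cancelling. This gives $\Phi=\Phi^+-\Phi^-$, where $\Phi^\pm$ contain no subtraction.

The sum $\Phi^++\Phi^-$ is obtained from $\Phi$ by replacing each $y_j$ by $t$ and each minus by plus. It is a rational polynomial in $t$, independent of $y$. Let $2r>0$ be its value at $1$. Then $\Phi^+[y](1)=r+\Phi[y](1)/2$.

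The program has one loop, bounded by a variable `X` holding $x$. For each $j$, the body first chooses one of two variables $\mathtt Y_j^\pm$ and adds `X` to it. These variables represent $y_j^\pm$ at scale $x^2$, and `X` represents $1$ at scale $x$. The body then processes the subexpressions of $\Phi^+$ from the leaves upwards, with one variable for each.

- For a product, it multiplies the operands. The scales multiply.
- For a sum, it equalizes the scales by multiplying by powers of `X`, and adds.
- For an integral, it adds the operand to an accumulator. The scale gains a factor $x$.

The dependencies are acyclic apart from the accumulators, so all variables are polynomially bounded. The choices describe a tuple $y$ with slopes $\pm1$ on intervals of length $1/x$. Each subexpression $\Psi$ is bounded and Lipschitz in $t$, uniformly in $y$. By induction and the error bound for Riemann sums, after $k\ge1$ iterations its variable divided by its scale is $\Psi[y](k/x)+O(1/x)$. The initial contents of the accumulators are absorbed in this error.

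Such tuples approximate every member of $\mathcal L$ uniformly within $O(1/x)$. Moreover, $\Phi^+$ is continuous in $y$ and non-decreasing in $t$. Taking its variable as the output, with scale $x^d$, proves the lemma. ∎

*Proof of Theorem 3.6.* It is undecidable whether a polynomial $\Delta\in\mathbb Z[z_1,\dots,z_k]$ has an integer zero [Mat70]. Let its degree be $g\ge1$, and let $\widehat\Delta(a_0,\dots,a_k)$ be its homogenization, with $a_0$ the new variable. Compute an integer Lipschitz constant $B\ge1$ for $\widehat\Delta$ on $[-2,2]^{k+1}$, in the maximum norm. Put $C=2B+1$.

We use functions $y_0,\dots,y_k$ and parameters $\sigma,a_0,\dots,a_k\in[-1,1]$. The parameters are the values at $1$ of further functions in the tuple. Define
$$
e_j(t)=\sigma^2y_j(t)+a_j^2\int_0^t\!\!\int_0^{t'}y_j-\sigma^2a_jt,\qquad
G_j=3\Bigl(y_j(1)^2+e_j(1)^2+\int_0^1e_j^2\Bigr).
$$

Suppose $\sigma\ne0$, and put $\omega_j=a_j/\sigma$. The function $v=y_j-\sigma\sin(\omega_jt)$ satisfies $v+\omega_j^2\iint v=e_j/\sigma^2$. Solving this equation gives
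$$
\sigma^2v(1)=e_j(1)-\omega_j\int_0^1\sin\bigl(\omega_j(1-t)\bigr)e_j(t)\,dt.
$$
Since $|\sigma|,|a_j|\le1$, it follows that $\sigma^4|\sin\omega_j|\le|y_j(1)|+|e_j(1)|+\|e_j\|_2$. Hence
$$
\sigma^8\sin^2\omega_j\le G_j.\tag{2}
$$

Consider
$$
\varphi=\sigma^{2g+8}-\sigma^{2g+6}(a_0-3\sigma)^2-C^2\Bigl(\widehat\Delta(\mathbf a)^2+\sum_{j=0}^kG_j\Bigr).
$$
After expanding the squares and moving the parameters outside the integrals, this is the value at $1$ of an integral expression. It vanishes when all functions are zero. By Lemma 8.2, it remains to show that $\varphi$ can be positive exactly when $\Delta$ has an integer zero.

Given a zero $z_1,\dots,z_k$, put $z_0=1$. For a sufficiently small $\sigma>0$, take $a_j=\pi\sigma z_j$ and $y_j(t)=\sigma\sin(\pi z_jt)$. Then $\widehat\Delta(\mathbf a)$ and all $G_j$ vanish, and
$$
\varphi=\sigma^{2g+8}\bigl(1-(\pi-3)^2\bigr)>0.
$$

Conversely, suppose $\varphi>0$. Then $\sigma\ne0$, and using (2) we obtain
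$$
|\omega_0-3|<1,\qquad|\widehat\Delta(\mathbf a)|<|\sigma|^g/C,\qquad|\sin\omega_j|<|\sigma|^g/C.
$$
So there are integers $z_j$ with $|\omega_j-\pi z_j|<2|\sigma|^g/C<1$, and necessarily $z_0=1$. The point $\pi\sigma\mathbf z$ lies in $[-2,2]^{k+1}$, within $2|\sigma|^g/C$ of $\mathbf a$. Therefore
$$
|\pi\sigma|^g\,|\Delta(z_1,\dots,z_k)|=|\widehat\Delta(\pi\sigma\mathbf z)|<(2B+1)|\sigma|^g/C=|\sigma|^g.
$$
The integer $\Delta(z_1,\dots,z_k)$ must be zero. ∎

## 9. Related Work

The closest work is that of Ben-Amram and Hamilton [BH20, BH21]. Besides the problems, we take from it the generalization of idempotent iterations, the non-deterministic evaluator with data-flow matrices, and the linear-programming passage from many variables to one. Their abstraction discards coefficients, so it need not account for how the iterations of a loop are shared among its behaviours. Lemma 6.6 supplies that accounting.

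The analysis of polynomial boundedness goes back to [BJK08]. Lemma 4.1(2) is also the criterion for polynomial ambiguity of automata in Weber and Seidl [WS91]. For a single loop with linear updates, Jungers, Protasov and Blondel [JPB08] compute the degree of growth in the number of iterations.

Finding pumpable factors in matrix products by stabilizing the rank is a classical technique; see Reutenauer [Reu80]. Jecker [Jec21] bounds the length needed to find consecutive idempotent factors, and Ait El Manssour et al. [AGL+26] construct factorization forests for matrix monoids from ranks. Lemma 6.4 is a variant that also controls relative lengths. Lemma 6.5 combines Carathéodory's theorem with an estimate familiar from polynomial optimization over a simplex [KLP06].

Section 8.3 uses sines to enforce integrality, following Richardson [Ric68]. Its use of penalties in an asymptotic optimization resembles the proof of Hatami and Norine [HN11] for graph densities. Seki [Sek12] proved undecidability for exact inequalities between subword counts. Distance automata provide an earlier setting where approximate comparison is possible although exact comparison is not [CD13].

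## 10. Conclusion

Polynomially bounded results of core-language programs have degree at most $2^s$, so their analysis takes polynomial space with no dependence on the size of the answer. Within the same complexity class, simultaneous multivariate bounds can be made tight to any prescribed relative accuracy, whereas exact comparison of the constants is undecidable.

Two questions remain. We do not know the best exponent for the error term in Corollary 3.5. Nor have we determined the complexity of approximating constants in the presence of resets, where degrees can be doubly exponential.
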